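\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

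\begin{document}
\title{Umkehr Maps for Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Klein classified umkehr functors by fibered spectra, assuming them to be defined for all continuous maps of compact manifolds with boundary. We prove that the classification holds for functors defined only on closed manifolds and embeddings. Over a point, no homotopy invariance has to be assumed. Over a countable complex, no structure at the level of spectra has to be assumed: four axioms about homomorphisms of abelian groups are enough. The main step is a theorem which extends functors uniquely from embeddings of closed manifolds to the homotopy theory of finite complexes.
\end{abstract}
\maketitle

\section{Introduction}

The wrong way homomorphisms of Hopf \cite{Hopf} were defined for closed manifolds. Their most geometric instance is attached to an embedding $P\subset N$, and sends a cycle in $N$ to its intersection with $P$. The Pontryagin--Thom collapse lifts this to a map of Thom spectra, and a twisted form of the same construction yields the loop product of string topology. General frameworks for constructing such maps are now available \cite{ABG}, \cite{Lahtinen}.

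An axiomatic characterization was given by Cohen and Klein \cite{CK}. They showed that a contravariant functor on manifolds over a space $X$, subject to three axioms, is cohomology with coefficients in a fibered spectrum over $X$. They regard embeddings of closed manifolds as the least that an umkehr map must cover, but their theorem asks for much more. The functor must be defined for all continuous maps of compact manifolds with boundary. It must take values in spectra rather than in groups. Its locality is a condition on a Kan extension to all spaces over $X$.

The other representability theorems known to us also need more than closed manifolds. Those of Bunke, Nikolaus and V\"olkl \cite{BNV} and of Berwick-Evans, Boavida de Brito and Pavlov \cite{BBP} concern sheaves on all manifolds and smooth maps. At the level of groups, Kreck and Singhof \cite{KS} use noncompact manifolds and continuous maps, and May and Sigurdsson \cite{MS} use all retractive spaces over $X$. Can an umkehr map be recognized from what it does on embeddings of closed manifolds alone?

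We show that it can. The domain of our functors is the ordinary category of closed manifolds over $X$ and embeddings, with no topology on the sets of embeddings. For every $X$, the functors satisfying three axioms stated within this category are equivalent to fibered spectra (Theorem \ref{class}). The theorem of Cohen and Klein follows, and so does the fact that the umkehr maps they assume for boundaries and for general maps exist automatically and uniquely (Corollary \ref{ck}). When $X$ is a point, additivity and locality are the only axioms needed (Theorem \ref{point}). When $X$ is a countable complex, the fibered spectrum can be recovered from the umkehr \emph{homomorphisms} alone, by axioms which involve neither spectra nor limits (Theorem \ref{groups}).

All of this rests on an extension theorem (Theorem \ref{ext}), which has several precedents. Land, Nikolaus and Szumi{\l}o \cite{LNS} showed that a cofibration category with good cylinders has the same localization as its subcategory of cofibrations. Tanaka \cite{Tanaka} identified thickened compact manifolds, with spaces of codimension zero embeddings, with finite spaces over $BO$. Goodwillie, Igusa, Malkiewich and Merling \cite{GIMM} stabilize simplicial functors on compact manifolds and embeddings to get functors on CW complexes. In these works cylinders or discs are objects of the category. Closed manifolds include neither, and we replace discs by the sequence of spheres. We also borrow the use of thickening to turn maps into embeddings and the coassembly argument from \cite{CK}, and the extended simplices from the literature on concordance (see \cite{BBP}). The proofs are in two appendices.

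\section{Preliminaries}

Manifolds are smooth, second countable, of pure dimension and possibly empty. They have no boundary unless we say so, and \emph{closed} means compact. The only manifolds we construct are open subsets, products with spheres or Euclidean spaces, and regular level sets. All results therefore remain true if ``manifold'' is read throughout as ``orientable manifold'', or as ``stably parallelizable manifold''.

The unit sphere $S^n\subset\R^{n+1}$ is based at $*=(1,0,\dots,0)$ and is included in $S^{n+1}$ in the standard way. We identify $P$ with $P\times *\subset P\times S^n$. Stereographic projection from $-*$ gives inclusions $\R^n\subset S^n$, compatible as $n$ varies. They carry $0$ to $*$ and the unit sphere to $S^n\cap\{x_1=0\}$.

We use $\infty$-categories as in \cite{HTT}, so limits and colimits of spaces or spectra are homotopy limits and colimits. The $\infty$-categories of spaces and of spectra are $\Spc$ and $\Sp$. A strict functor to a model category of spectra gives a functor to $\Sp$. The letter $\cV$ denotes an $\infty$-category with small limits, such as $\Sp$ or the category of abelian groups. A contravariant functor from a small $\infty$-category $\mathcal A$ to $\cV$ has a unique extension to $\Ind(\mathcal A)$ which takes filtered colimits to limits \cite[5.3.5.10]{HTT}. We denote the extension by the same letter.

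Fix a space $X$. Let $\cF_X\subset\Spc_{/X}$ consist of the $K\to X$ for which $K$ is equivalent to a finite complex. Then $\Ind(\cF_X)\simeq\Spc_{/X}$.

A fibered spectrum over $X$ is a functor $\cE\colon X^{\op}\to\Sp$; see \cite{ABG} for the comparison with point-set models. Its cohomology on $K\to X$ is $H^\bullet(K;\cE)=\lim_K\cE$, and $H^q=\pi_{-q}H^\bullet$. For a closed manifold $P$, Poincar\'e duality identifies $H^\bullet(P;\cE)$ with the homology of $P$ with coefficients in $\cE$ twisted by $-\tau_P$. As in \cite[\S4]{CK}, the umkehr maps associated with $\cE$ are the restriction maps in cohomology, read through this identification.

\section{What is left of the axioms on closed manifolds?}

Let $\cC$ be the ordinary category of closed manifolds and smooth embeddings. Cohen and Klein ask that a functor vanish on the empty manifold, invert homotopy equivalences, and take homotopy cocartesian squares to cartesian ones. Read literally in $\cC$, this says very little.

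Indeed, a morphism of $\cC$ which is a mod $2$ homology isomorphism is a diffeomorphism. Suppose next that a square in $\cC$ is homotopy cocartesian, with connected terminal vertex $N$. The mod $2$ fundamental class of $N$ is hit, so the two edges into $N$ cover it, and one of them is a diffeomorphism. By Mayer--Vietoris, so is the opposite edge. Hence the literal axioms hold for the functor sending $P$ to the Eilenberg--Mac\,Lane spectrum of $C^\infty(P)$, which is not a cohomology theory.

What is needed is a closed substitute for the two sides of a hypersurface. A \emph{cut} of a closed manifold $P$ is a smooth function $\varphi\colon P\to\R$ having $0$ as a regular value. Put
$$
Q=\varphi^{-1}(0),\qquad P_\pm=\{\pm\varphi\ge0\},
$$
$$
P_\pm^{(n)}=\{(x,v)\in P\times\R^n:\ |v|^2=\pm\varphi(x)\}.
$$
The $P^{(n)}_\pm$ are closed manifolds, increasing with $n$, and $P_\pm^{(1)}$ is the double of $P_\pm$. The embeddings $Q\subset P_\pm^{(n)}\subset P\times S^n$ form a square in $\cC$. So a functor $u\colon\cC^{\op}\to\Sp$ gives a square
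\begin{equation}\label{square}
\begin{CD}
\lim_n u(P\times S^n) @>>> \lim_n u(P_+^{(n)})\\
@VVV @VVV\\
\lim_n u(P_-^{(n)}) @>>> u(Q).
\end{CD}
\end{equation}
We impose two conditions.
\begin{itemize}
\item \emph{Additivity.} The map $u(P\amalg P')\to u(P)\times u(P')$ is an equivalence.
\item \emph{Locality.} The square \eqref{square} is cartesian for every cut.
\end{itemize}
Neither one mentions homotopies or isotopies. They nevertheless suffice.

\begin{thm}\label{point}
Evaluation at the one point manifold is an equivalence from the $\infty$-category of additive, local functors $\cC^{\op}\to\Sp$ to $\Sp$. Its inverse sends $E$ to the functor $P\mapsto\map(P,E)$.
\end{thm}

\subsection*{Examples}

\subsubsection*{Example 1: The collapse map}
By Atiyah duality, the sphere spectrum corresponds to $P\mapsto P^{-\tau_P}$ with the Pontryagin--Thom maps. So any additive, local functor whose value at a point is the sphere spectrum is equivalent to this one. Once the equivalence is fixed at the point, it is unique up to contractible choice.

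\subsubsection*{Example 2: Both axioms are needed}
The functor made from $C^\infty(P)$ is additive, so by the theorem it is not local. In the other direction, let $u(P)$ be a fixed nonzero spectrum when $P$ is a single point, and zero otherwise. This functor is not additive. It is local because $Q$, being a boundary, is never a single point.

\section{The fiberwise case}

Let $\cC_X$ be the ordinary category of closed manifolds with a continuous map to $X$, and of embeddings commuting with these maps. If $P$ lies over $X$, then so do $P\times S^n$ and $P^{(n)}_\pm$, by projection to $P$.

\subsection*{Umkehr functors}

\begin{defn}
A functor $u\colon\cC_X^{\op}\to\cV$ is an \emph{umkehr functor} if it satisfies the following.
\begin{itemize}
\item {\bf Axiom 1} (Vacuum). The object $u(\emptyset)$ is terminal.
\item {\bf Axiom 2} (Stability). For every closed manifold $P$ and every map $P\times S^\infty\to X$, the map $\lim_n u(P\times S^n)\to u(P)$ is an equivalence.
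\item {\bf Axiom 3} (Locality). The square \eqref{square} is cartesian for every cut of an object of $\cC_X$.
\end{itemize}
\end{defn}

The map in Axiom 2 need not factor through $P$. That axiom alone is enough to recover the homotopy theory of finite complexes.

\begin{thm}[Extension]\label{ext}
Restriction
$$
\Fun(\cF_X^{\op},\cV)\to\Fun(\cC_X^{\op},\cV)
$$
is fully faithful. Its essential image consists of the functors satisfying Axiom 2.
\end{thm}

Adding the other two axioms gives the classification.

\begin{thm}[Classification]\label{class}
For every space $X$, the rule
$$
\cE\mapsto\bigl(P\mapsto H^\bullet(P;\cE)\bigr)
$$
is an equivalence from the $\infty$-category of fibered spectra over $X$ to that of umkehr functors $\cC_X^{\op}\to\Sp$. More generally, $\cE\mapsto(P\mapsto\lim_P\cE)$ identifies $\Fun(X^{\op},\cV)$ with the umkehr functors with values in $\cV$.
\end{thm}

Let $\cM_X$ be the category used in \cite{CK}. It consists of compact manifolds with boundary over $X$ and continuous maps over $X$.

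\begin{cor}\label{ck}
Restriction is an equivalence from the homotopy invariant functors $\cM_X^{\op}\to\cV$ to the functors $\cC_X^{\op}\to\cV$ satisfying Axiom 2. In particular, an umkehr functor on $\cC_X$ has a unique homotopy invariant extension to $\cM_X$. A functor $\cM_X^{\op}\to\Sp$ satisfying the axioms of \cite{CK} is equivalent to $H^\bullet(-;\cE)$ for a unique $\cE$.
\end{cor}

\begin{rem}
For general $X$, Axiom 2 does not follow from additivity and locality. Take $X=\R$ and $E\ne0$, and send $a\colon P\to\R$ to $\map(a^{-1}(0,\infty),E)$. This is additive. It is local by the proof of Lemma \ref{cuts}(a), applied over the open set $a^{-1}(0,\infty)$. But its values at the points $0,1\in X$ are inequivalent.
\end{rem}

\subsection*{Umkehr homomorphisms}

In practice one often has only groups and homomorphisms. We index the groups by codimension, so that in the classical case $h^q(P)=H_{\dim P-q}(P)$. The only further structure we use corresponds to the ordinary homomorphism induced by $P\subset P\times S^1$. The image of a class $a$ under the umkehr homomorphism of an inclusion $Z\subset P$ is written $a|Z$.

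\begin{defn}
An \emph{umkehr system} over $X$ consists of contravariant functors $h^q$, $q\in\mathbb Z$, from $\cC_X$ to abelian groups, and of natural homomorphisms $\sigma\colon h^q(P)\to h^{q+1}(P\times S^1)$, subject to the following.
\begin{itemize}
\item[(H1)] The map $h^q(P\amalg P')\to h^q(P)\oplus h^q(P')$ is bijective.
\item[(H2)] For every $n\ge0$ and every map $P\times S^{n+2}\to X$, the image of $h^q(P\times S^{n+1})\to h^q(P\times S^n)$ maps isomorphically onto $h^q(P)$.
\item[(H3)] For every cut, if $a_\pm\in h^q(P_\pm^{(2)})$ satisfy $a_+|Q=a_-|Q$, then there is a $b\in h^q(P\times S^1)$ with $b|P_\pm^{(1)}=a_\pm|P_\pm^{(1)}$ for both signs.
\item[(H4)] The map $\sigma$ is an isomorphism onto the kernel of $h^{q+1}(P\times S^1)\to h^{q+1}(P)$.
\end{itemize}
A morphism of systems is a family of natural transformations commuting with $\sigma$.
\end{defn}

\begin{thm}\label{groups}
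For a fibered spectrum $\cE$, the groups $H^q(P;\cE)$ form an umkehr system, with $\sigma$ given by the suspension isomorphism.

Conversely, let $X$ be a countable CW complex. Then every umkehr system over $X$ is isomorphic to $H^*(-;\cE)$ for a fibered spectrum $\cE$, which is unique up to equivalence. Every morphism between two such systems is induced by a map of fibered spectra.
\end{thm}

The inducing map need not be unique, because of phantom maps. We make no claim about the converse for uncountable $X$.

\subsection*{Examples}

\subsubsection*{Example 1: Hopf's homomorphism}
Work with oriented manifolds and let $X$ be a point. Suppose that an umkehr system has $h^0(*)=G$ and $h^q(*)=0$ for $q\ne0$. Then $\cE$ is an Eilenberg--Mac\,Lane spectrum. So there are isomorphisms $h^q(P)\cong H_{\dim P-q}(P;G)$ under which each embedding induces its classical umkehr homomorphism.

\subsubsection*{Example 2: String topology}
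For a closed oriented manifold $M$, the loop product is obtained in \cite[\S4]{CK} from the umkehr homomorphism of the diagonal. There $X=M\times M$, and $\cE$ is the fiberwise integral homology spectrum of $LM\times LM\to M\times M$. Since $X$ is a finite complex, Theorem \ref{groups} applies. The umkehr system to which this homomorphism belongs determines $\cE$ up to equivalence.

\section{Appendix: Extension}

We prove Theorem \ref{ext} in two steps. Open manifolds are first exhausted, after stabilization, by closed ones. We then identify a localization of the category of open manifolds and embeddings.

\subsection*{Exhaustions}

Let $U$ be a manifold and $A$ a real vector space of countably infinite dimension. A compact subset or closed submanifold of $U\times A$ means one of $U\times A_0$, for some finite dimensional $A_0\subset A$. A map out of $U\times A$ is continuous if it is continuous on each $U\times A_0$. An \emph{exhaustion} of $U\times A$ is a chain $Z_0\subset Z_1\subset\cdots$ of closed submanifolds such that each compact subset lies in some $Z_n$.

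Part (b) below is a smooth form of the known homeomorphism $S^\infty\cong\R^\infty$; compare \cite{Hansen}.

\begin{lem}\label{exhaust}
{\rm(a)} Every $U\times A$ has an exhaustion.

{\rm(b)} There are embeddings $\iota_n\colon S^n\to\R^{n+1}$ with $\iota_{n+1}|S^n=\iota_n$ whose images exhaust $\R^\infty$. They can be chosen to commute with the reflection in the hyperplane $x_1=0$.
\end{lem}

\begin{proof}
(a) Let $C$ be a compact subset of $Y=U\times\R^k$. Choose a proper smooth function $\rho\colon Y\to[0,\infty)$ vanishing on $C$, and a regular value $c>0$. The hypersurface $\rho(y)+(s-\sqrt c)^2=c$ in $Y\times\R$ is a closed manifold containing $C\times0$. Now iterate.

(b) We first construct, for $0<\epsilon<1/2$, an $O(n+1)$-equivariant diffeomorphism $\Psi$ of $\R^{n+1}\times\R$ such that $\Psi$ fixes $S^n$ pointwise and $\Psi(S^{n+1})$ contains the disc of radius $1/(2\epsilon)$ in $\R^{n+1}\times0$.

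Let $w=(0,1)\in\R^{n+1}\times\R$. The vector field $z\mapsto\langle z,w\rangle z-|z|^2w$ is equivariant and tangent to the spheres about the origin. Its flow $\Psi_1$ at a suitable time preserves $S^{n+1}$ and takes $(x,0)\in S^n$ to $(\epsilon x,-\sqrt{1-\epsilon^2})$. Choose a smooth function $g$ with $g(r)=\sqrt{1-r}$ for $r\le1/4$, and put
$$
\Psi_2(x,y)=\epsilon^{-1}\bigl(x,\ y+g(|x|^2)\bigr).
$$
Then $\Psi=\Psi_2\Psi_1$ has the required properties.

Now define diffeomorphisms $\Phi_n$ of $\R^{n+1}$ by $\Phi_0=1$ and $\Phi_{n+1}=(\Phi_n\times1)\Psi$. At each stage take $\epsilon$ so small that $\Phi_{n+1}(S^{n+1})$ contains the disc of radius $n$ in $\R^{n+1}$. Set $\iota_n=\Phi_n|S^n$.
\end{proof}

Given a map $U\times A\to X$, let $[U\times A]$ be the presheaf on $\cC_X$ whose value at $P$ is the set of embeddings $P\to U\times A$ over $X$. For any exhaustion, it is the filtered colimit of the presheaves represented by the $Z_n$. So it belongs to $\Ind(\cC_X)$, and
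$$
u[U\times A]\simeq\lim_n u(Z_n).
$$
Apply Lemma \ref{exhaust}(b), followed by a translation taking $\iota_0(*)$ to $0$. We see that Axiom 2 is equivalent to the following statement.
\begin{equation}\label{stab}
\begin{gathered}
u[P\times A]\to u(P\times0)\text{ is an equivalence}\\
\text{for all closed $P$ and all maps $P\times A\to X$.}
\end{gathered}
\end{equation}

\subsection*{The localization}

Let $\cO_X$ be the ordinary category of manifolds over $X$ having the homotopy type of a finite complex, and of embeddings over $X$. It contains $\cC_X$. Call a morphism \emph{elementary} if it has the form $U\times0\subset U\times\R$, with an arbitrary map $U\times\R\to X$.

\begin{prop}\label{loc}
The functor $\cO_X\to\cF_X$ exhibits $\cF_X$ as the localization of $\cO_X$ at the elementary morphisms. Likewise, $\cF_X$ is the localization of $\cM_X$ at the homotopy equivalences.
\end{prop}

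\begin{proof}
Let $\gamma\colon\cO_X\to\cL$ be the localization and $\pi\colon\cL\to\cF_X$ the induced functor. A finite complex is equivalent to an open subset of a Euclidean space, so $\pi$ is essentially surjective. To see that it is fully faithful, we fix an object $a\colon U\to X$ and an embedding $j\colon U\to\R^m$, and study maps out of $U$. Note that $\gamma$ inverts any morphism whose underlying embedding is isomorphic to one of the form $V\times0\subset V\times\R^k$.

\smallskip
\emph{Step 1: a model for the mapping space.}
Let $\A^p=\{t\in\R^{p+1}:\sum t_i=1\}$ be the extended simplex. For an object $b\colon V\to X$, let $B(V)$ be the simplicial set whose $p$-simplices are the pairs
$$
f\colon U\times\A^p\to V,\qquad \omega\colon U\times\A^p\times\R\to X,
$$
where $f$ is smooth, $\omega$ is continuous, $\omega(x,t,0)=a(x)$ and $\omega(x,t,1)=bf(x,t)$. This is a covariant functor of $V$.

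Let $V'$ be the space of pairs $(v,\lambda)$ with $v\in V$, $\lambda\colon\R\to X$ and $\lambda(1)=b(v)$. It fibers over $X$ by $\lambda(0)$. The inclusion of constant paths $V\to V'$ is a homotopy equivalence and a map over $X$. There is a pullback of simplicial sets
$$
\begin{CD}
B(V) @>>> \hom_X(U\times\A^\bullet,V')\\
@VVV @VVV\\
C^\infty(U\times\A^\bullet,V) @>>> C^0(U\times\A^\bullet,V).
\end{CD}
$$
The object $U\times\A^\bullet$ is a cosimplicial resolution of $U$ in topological spaces over $X$, and $V'\to V\times X$ is a fibration. So the right map is a Kan fibration, and its source computes $\Map_{\cF_X}(U,V)$ \cite{DK}.

The bottom map is a weak equivalence by smooth approximation. In detail, \cite[Thm.~1.1]{BBP} says that for a sheaf $\mathcal S$ on manifolds, $\mathcal S(U\times\A^\bullet)$ is naturally equivalent to the space of maps from $U$ to $|\mathcal S(\A^\bullet)|$. This reduces the assertion to the classical case in which $U$ is a point. The top map is therefore a weak equivalence, and we obtain
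\begin{equation}\label{model}
|B(V)|\xrightarrow{\ \simeq\ }\Map_{\cF_X}(U,V).
\end{equation}

\smallskip
\emph{Step 2: a lift to $\cL$.}
Let $\Delta_{\rm inj}$ be the category of the ordinals $[p]$ and monotone injections. Let $\kappa\colon\cG\to\cO_X$ be the Grothendieck construction of $V\mapsto\Delta_{\rm inj}/B(V)$. Thus $\cG$ has objects $(V,p,f,\omega)$, and $\kappa$ is a cocartesian fibration whose fiber over $V$ has classifying space $|B(V)|$. Each object of $\cG$ gives a zigzag in $\cO_X$,
\begin{equation}\label{zigzag}
U\times\A^p\xrightarrow{\,i_0\,}U\times\A^p\times\R\xleftarrow{\,i_1\,}U\times\A^p\xrightarrow{\,e\,}V\times\R^m\times\A^p .
\end{equation}
The four terms map to $X$ by $a\circ\pr$, $\omega$, $bf$ and $b\circ\pr$ respectively. The maps $i_0,i_1$ are the inclusions at levels $0$ and $1$, and
$$
e(x,t)=(f(x,t),j(x),t).
$$
This is an embedding, and the zigzag is natural on $\cG$.

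The functor $(V,[p])\mapsto\gamma(V\times\A^p)$ on $\cO_X\times\Delta_{\rm inj}$ inverts all morphisms in the second variable. Since $\Delta_{\rm inj}$ is weakly contractible, there is a unique natural equivalence $\gamma(V\times\A^p)\simeq\gamma V$ which is the identity for $p=0$. By uniqueness, $\pi$ carries it to the projection. The inverse of the zero section is a natural equivalence $\gamma(V\times\R^m)\simeq\gamma V$, which $\pi$ also carries to the projection. Finally, $\gamma$ inverts $i_1$.

So \eqref{zigzag} defines a natural transformation from the constant functor $\gamma U$ to $\gamma\kappa$. The left Kan extension of the point along $\kappa$ is $|B(-)|$. By adjunction we get a natural map
$$
\alpha\colon|B(V)|\to\Map_\cL(\gamma U,\gamma V).
$$

We claim that $\pi\alpha$ is the equivalence \eqref{model}. The formula
$$
(x,t,s)\mapsto\bigl(f(x,t),\ r\mapsto\omega(x,t,s+r-rs)\bigr)
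$$
is a natural map over $X$ from the second term of \eqref{zigzag} to $V'$. Its composite with $i_0$ is the map given by $(f,\omega)$. Its composite with $i_1$ is $f$ followed by $V\to V'$. So after applying $\pi$, our transformation becomes
$$
U\xleftarrow{\ \simeq\ }U\times\A^p\xrightarrow{(f,\omega)}V'\xleftarrow{\ \simeq\ }V.
$$
This is the transformation which defines \eqref{model}, and the claim follows.

\smallskip
\emph{Step 3: conclusion.}
By Step 2, $|B(-)|$ descends to $\cL$, and $\alpha$ has a left inverse. Consider the vertex of $B(U)$ at which $f$ is the identity and $\omega$ is the constant homotopy. There $e$ is the graph of $j$, so $\gamma$ inverts all of \eqref{zigzag}. Hence $\alpha$ takes this vertex to an equivalence $\gamma U\to\gamma U$.

By the Yoneda lemma, the vertex defines a transformation $\beta\colon\Map_\cL(\gamma U,-)\to|B(-)|$, and $\alpha\beta$ is an equivalence. So $\alpha$ also has a right inverse. Thus $\alpha$ and $\pi\alpha$ are both equivalences, and $\pi$ is fully faithful.

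The same proof applies to $\cM_X$. One uses compact simplices and $[0,1]$ in place of $\A^p$ and $\R$, allows $f$ to be continuous, and omits $\R^m$ and $j$. Corners can be rounded, since all morphisms are merely continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $u$ satisfy Axiom 2. For $U\in\cO_X$ put
$$
\hat u(U)=u[U\times\R^\infty],
$$
where $U\times\R^\infty$ maps to $X$ through $U$. This is functorial in $U$ and in $u$.

We show that $\hat u$ inverts an elementary morphism $U\subset U\times\R$. Write $\R^\infty=A\times A'$ with both factors infinite dimensional, and choose an exhaustion $Z_n$ of $U\times A$. Then
$$
[U\times\R^\infty]=\colim_n\,[Z_n\times A'],\qquad
[U\times\R\times\R^\infty]=\colim_n\,[Z_n\times\R\times A'].
$$
By \eqref{stab}, both $u[Z_n\times A']$ and $u[Z_n\times\R\times A']$ restrict to $u(Z_n)$ by equivalences. So the map between them is an equivalence. Passing to the limit, so is $\hat u(U\times\R)\to\hat u(U)$.

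By Proposition \ref{loc}, we may now regard $\hat u$ as a functor on $\cF_X$. For closed $P$, the natural map $\hat u(P)\to u(P)$ is an equivalence by \eqref{stab}. So $\hat u$ restricts to $u$.

Conversely, let $F$ be a functor on $\cF_X$, with restriction $u$. The extension of $F$ to $\Spc_{/X}$ takes filtered colimits to limits, and $P\to\colim_n P\times S^n$ is an equivalence. So $u$ satisfies Axiom 2. Let $r\colon\Ind(\cC_X)\to\Spc_{/X}$ be induced by $\cC_X\to\cF_X$. Then $u\simeq Fr$ on $\Ind(\cC_X)$. Projection to $U$ gives a map $r[U\times\R^\infty]\to U$, natural in $U\in\cO_X$. It is an equivalence, because its source is the colimit of an exhaustion of $U\times\R^\infty$. Hence $\hat u(U)\simeq F(U)$, naturally in $U$ and $F$.

So $u\mapsto\hat u$ is inverse to restriction.
\end{proof}

\section{Appendix: Classification}

\subsection*{Cut squares}

The \emph{cut square} of a cut is the pushout square in $\cF_X$ with vertices $Q$, $P_+$, $P_-$, $P$. Part (b) below is a version for squares of the classical fact that a finite complex is a retract of the double of a thickening.

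\begin{lem}\label{cuts}
{\rm(a)} Projection to $P$ identifies the colimit in $\Spc_{/X}$ of the squares $(Q,P_+^{(n)},P_-^{(n)},P\times S^n)$ with the cut square.

{\rm(b)} Every pushout square in $\cF_X$ is a retract of a cut square. If its initial vertex is empty, one can take $Q=\emptyset$.
\end{lem}

\begin{proof}
(a) The map $(x,v)\mapsto(x,\sqrt{\pm\varphi(x)}\,v)$ exhibits $P_\pm^{(n)}$ as the pushout of
$$
Q\leftarrow Q\times S^{n-1}\to P_\pm\times S^{n-1},
$$
compatibly in $n$. The right map is a cofibration, and $S^\infty$ is contractible. The assertion follows.

(b) Represent the square by a finite CW complex $K=K_+\cup_{K_0}K_-$ over $X$. Let
$$
\tilde K=K_-\cup(K_0\times[-1,1])\cup K_+
$$
be the double mapping cylinder. Let $\mu\colon\tilde K\to K$ be the collapse and $\lambda\colon\tilde K\to[-1,1]$ the cylinder coordinate. The square formed by $\{\lambda=0\}$, $\{\pm\lambda\ge0\}$ and $\tilde K$ maps by $\mu$ to the given square, and this map is an equivalence.

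Embed $\tilde K$ in a Euclidean space so that the last coordinate $t$ restricts to $\lambda$. There is a retraction $r\colon U\to\tilde K$ from an open neighborhood \cite[A.7, A.10]{Hatcher}. Shrink $U$ so that $|\lambda r-t|<1$. Then $\mu r$ takes $\{\pm t\ge0\}$ into $K_\pm$, and takes $\{t=0\}$ into $K_0$.

Choose a proper smooth $\rho\colon U\to[0,\infty)$ vanishing on $\tilde K$. Let $c>0$ be a regular value both of $\rho$ and of its restriction to $\{t=0\}$. Then
$$
P=\{(y,s)\in U\times\R:\ \rho(y)+s^2=c\}
$$
is a closed manifold, and $\varphi(y,s)=t(y)$ is a cut of it. Map $P$ to $K$, and hence to $X$, by $\mu r(y)$. The maps $\tilde K\times\{\sqrt c\}\subset P\to K$ are maps of squares, and their composite is the equivalence $\mu$. Finally $Q$ maps to $K_0$, so it is empty if $K_0$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By Theorem \ref{ext}, a functor $u$ satisfying Axiom 2 is the same as a functor $F$ on $\cF_X$. By Lemma \ref{cuts}(a), the square \eqref{square} is the image under $F$ of the cut square. A retract of a cartesian square is cartesian. So by Lemma \ref{cuts}(b), Axioms 1 and 3 hold if and only if $F$ takes finite colimits to limits.

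Such functors are classified by coassembly, as in \cite[\S5]{CK}. The inclusion $i\colon X\to\cF_X$ of the one point spaces is fully faithful, and hence so is the right Kan extension $i_*$. The functor $(i_*\cE)(K)=\lim_K\cE$ takes finite colimits to limits. If $F$ does so too, then $F\to i_*i^*F$ is an equivalence, because it is one on points and these generate $\cF_X$ under finite colimits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ck}]
The first assertion follows from Proposition \ref{loc} and Theorem \ref{ext}. A functor satisfying the axioms of \cite{CK} is homotopy invariant, vanishes on $\emptyset$, and takes cut squares to cartesian squares. By Lemma \ref{cuts}(a) its restriction is an umkehr functor, and Theorem \ref{class} applies.
\end{proof}

\subsection*{Stability over a point}

\begin{proof}[Proof of Theorem \ref{point}]
The functors $\map(-,E)$ are additive, and they are local by Theorem \ref{class}. For functors to spectra, additivity implies Axiom 1. So it remains to show that an additive, local $u$ satisfies Axiom 2 when $X$ is a point.

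Apply locality to the cut $\varphi=1$. Here $Q$ and $P_-^{(n)}$ are empty, and $P_+^{(n)}=P\times(S^n\cap\{x_1=0\})$. So the top map of \eqref{square} is an equivalence. The embeddings of Lemma \ref{exhaust}(b) commute with the reflection in $x_1=0$, and they identify this map with
$$
u[P\times\R\times A]\to u[P\times A],
$$
where $A$ is the hyperplane $x_1=0$ of $\R^\infty$. Iterating and passing to the limit, we find that $u[P\times\R^\infty\times A]\to u[P\times A]$ is an equivalence for every closed $P$.

Let $w(P)$ be the fiber of $\lim_k u(P\times S^k)\to u(P)$. By Lemma \ref{exhaust}(b), what we have just proved says that
\begin{equation}\label{vanish}
\lim_n w(P\times S^n)\simeq0\qquad\text{for all closed }P.
\end{equation}
The functor $w$ is additive. It is also local, because a cut of $P$ induces a cut of $P\times S^k$, with $(P\times S^k)_\pm^{(n)}=P_\pm^{(n)}\times S^k$.

Let $N$ be a closed manifold, and cut $P=N\times S^1$ by the second coordinate of $S^1\subset\R^2$. Then $Q=N\amalg N$, and
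$$
P_\pm^{(n)}\cong N\times\{(x,v)\in\R\times\R^n:\ x^2+|v|^4=1\}.
$$
Radial projection identifies this with $N\times S^n$, compatibly in $n$. By \eqref{vanish}, three vertices of the square \eqref{square} for $w$ vanish. A cartesian square of spectra is cocartesian, so $w(N\amalg N)\simeq0$. By additivity $w(N)\simeq0$, and this is Axiom 2.
\end{proof}

\subsection*{Representing homomorphisms}

We use Neeman's form \cite[Thm.~5.1]{Neeman} of a theorem of Adams \cite{Adams}. Let $\mathcal D$ be a compactly generated triangulated category whose subcategory $\mathcal D^c$ of compact objects is equivalent to a countable category. Then every cohomological functor from $\mathcal D^c$ to abelian groups is isomorphic to the restriction of a representable functor on $\mathcal D$. Moreover, every natural transformation between such restrictions is induced by a morphism of $\mathcal D$.

\begin{proof}[Proof of Theorem \ref{groups}]
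First consider $H^*(-;\cE)$. Axioms (H1) and (H4) are clear. For (H2), use the hemispheres
$$
S^n\subset D^{n+1}\subset S^{n+1}\subset D^{n+2}\subset S^{n+2}.
$$
The inclusions of $P$ in $P\times D^{n+1}$ and in $P\times D^{n+2}$ are equivalences. So the image in (H2) equals the image of $H^q(P\times D^{n+1};\cE)$, which maps isomorphically onto $H^q(P;\cE)$.

For (H3), note that $P_\pm^{(1)}$ lies in the half $\{v_2\ge0\}$ of $P_\pm^{(2)}$, and that this half projects to $P_\pm$ by a homotopy equivalence. So $a_\pm|P_\pm^{(1)}$ are pulled back from classes on $P_\pm$ which agree on $Q$. By Mayer--Vietoris these come from a class on $P$. Its pullback to $P\times S^1$ is the required $b$.

Now let $(h,\sigma)$ be an umkehr system.

\smallskip
\emph{Step 1: finite complexes.}
The inverse limit of a tower of groups is unchanged when each term is replaced by the image of the next. So (H2) implies Axiom 2 for $h^q$, with $\cV$ the category of abelian groups. By Theorem \ref{ext}, $h^q$ extends uniquely to $\cF_X$. It then extends to $\Spc_{/X}$ by inverse limits. By the same theorem and (H4), $\sigma$ extends to a natural isomorphism
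\begin{equation}\label{sigma}
h^q(Y)\cong\ker\bigl(h^{q+1}(Y\times S^1)\to h^{q+1}(Y)\bigr),\qquad Y\in\Spc_{/X}.
\end{equation}

Given a cut, take classes in $h^q(P_\pm)$ which agree on $Q$. Pull them back to $P_\pm^{(2)}$, and let $b$ be as in (H3). The section $x\mapsto(x,\sqrt{\pm\varphi(x)})$ of $P_\pm^{(1)}\to P_\pm$ is homotopic over $X$, within $P\times S^1$, to the inclusion $P_\pm\subset P\times *$. So $b|P$ restricts to the two given classes. By Lemma \ref{cuts}(b), it follows that for every pushout $K=K_+\cup_{K_0}K_-$ in $\cF_X$ the map
\begin{equation}\label{mv}
h^q(K)\to h^q(K_+)\times_{h^q(K_0)}h^q(K_-)
\end{equation}
is onto. By (H1), it is bijective when $K_0=\emptyset$.

\smallskip
\emph{Step 2: retractive spaces.}
For $K\in\Spc_{/X}$, let $\cR(K)$ be the $\infty$-category of retractive spaces over $K$ obtained from $K$ by attaching finitely many cells. For $L\in\cR(K)$, put $\tilde h^q(L)=\ker(h^q(L)\to h^q(K))$. We claim the following.
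\begin{itemize}
\item[(i)] A cofiber sequence $L'\to L\to L''$ in $\cR(K)$ gives an exact sequence $\tilde h^q(L'')\to\tilde h^q(L)\to\tilde h^q(L')$. If $L'\to L$ has a retraction, this sequence is short exact.
\item[(ii)] For every map $K\to K'$, restriction $\tilde h^q(L\cup_KK')\to\tilde h^q(L)$ is an isomorphism.
\end{itemize}

Suppose first that $K$ and $K'$ are finite. Exactness in (i) is \eqref{mv} for the pushout $L''=L\cup_{L'}K$. If there is a retraction, then $L''\to\Sigma_KL'$ is null, and exactness for $L\to L''\to\Sigma_KL'$ gives the injectivity. For (ii), apply (i) to the cofiber sequence
$$
K\amalg K'\to L\amalg K'\to L\cup_KK'
$$
in $\cR(K')$. Its first map has a retraction. By \eqref{mv} with $K_0=\emptyset$, the reduced groups of its first two terms are $h^q(K)$ and $h^q(L)$.

In general, each object or morphism of $\cR(K)$ is induced from $\cR(K_1)$ for some finite $K_1\to K$. Write $K$ as a filtered colimit of finite spaces $K_\nu$ under $K_1$. For $L_1\in\cR(K_1)$, the finite case gives
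$$
\tilde h^q(L_1\cup_{K_1}K)=\lim_\nu\tilde h^q(L_1\cup_{K_1}K_\nu)\cong\tilde h^q(L_1).
$$
So (i) and (ii) hold in general. The same passage to the limit gives $\tilde h^q(K\amalg X)\cong h^q(K)$ for finite $K$.

Let $Y\in\cR(X)$, and regard $Y\times S^1$ as an object of $\cR(X\times S^1)$. There is a cofiber sequence
$$
Y\to(Y\times S^1)\cup_{X\times S^1}X\to\Sigma_XY
$$
whose first map has a retraction. By (i) and (ii), $\tilde h^{q+1}(\Sigma_XY)$ is the kernel of $\tilde h^{q+1}(Y\times S^1)\to\tilde h^{q+1}(Y)$. Applying \eqref{sigma} to $Y$ and to $X$, we get natural isomorphisms
\begin{equation}\label{susp}
\tilde h^q(Y)\cong\tilde h^{q+1}(\Sigma_XY).
\end{equation}

\smallskip
\emph{Step 3: representation.}
Let $\mathcal D$ be the homotopy category of fibered spectra over $X$. Its objects $\Sigma^{-n}\Sigma_X^\infty Y$, for $Y\in\cR(X)$, span the Spanier--Whitehead category of $\cR(X)$. Their retracts form $\mathcal D^c$. By \eqref{susp}, the rule
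$$
T(\Sigma^{-n}\Sigma^\infty_XY)=\tilde h^n(Y)
$$
defines a functor on the Spanier--Whitehead category. By (i) it is additive and cohomological. It extends uniquely to an additive functor on $\mathcal D^c$. The extension is cohomological, since each exact triangle of $\mathcal D^c$ is a summand of one in the smaller category.

The category $\mathcal D$ has one compact generator for each component of $X$, with graded endomorphism ring $\pi_*\Sigma^\infty_+\Omega X$. These rings are countable because $X$ is a countable complex. So $\mathcal D^c$ is equivalent to a countable category, and Neeman's theorem gives an $\cE$ with $T\cong[-,\cE]$. For finite $K$ we obtain
$$
h^q(K)\cong\tilde h^q(K\amalg X)\cong[\Sigma^{-q}\Sigma^\infty_X(K\amalg X),\cE]=H^q(K;\cE).
$$
By the construction of \eqref{susp}, this isomorphism carries $\sigma$ to the suspension isomorphism.

Each step above is functorial for morphisms of systems, by the full faithfulness in Theorem \ref{ext}. For the system $H^*(-;\cE)$, property (ii) identifies $\tilde h^q(Y)$ with $H^q(Y,X;\cE)$, so the functor $T$ produced is $[-,\cE]$. A morphism $H^*(-;\cE)\to H^*(-;\cE')$ therefore gives a transformation $[-,\cE]\to[-,\cE']$ on $\mathcal D^c$. By Neeman's theorem it is induced by a map $\cE\to\cE'$. If the morphism is an isomorphism, then evaluation at the points of $X$ shows that this map is an equivalence.
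\end{proof}

\end{document}
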